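\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{A short proof of the high-dimensional efficiency\\ of the cross-entropy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beh, Shadmi and Simatos proved that the Gaussian cross-entropy method, run with a number of samples polynomial in the dimension $d$, gives a consistent importance sampling estimator whose weights do not degenerate, provided the probability to be estimated stays away from $0$. We give a short, self-contained proof under the same assumptions. It follows a single number along the algorithm: the Kullback--Leibler divergence of the current auxiliary density with respect to the standard Gaussian. This number obeys a linear recursive inequality and bounds the largest importance weight, which in turn bounds the sampling errors. The polynomial exponent, implicit in the original theorem, becomes explicit. The same argument covers their theorem on projection methods and lowers its sample size from $rd$ to $d$, where $r$ is the number of projection directions.

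\medskip
\noindent\textit{MSC:} 65C05, 62F12. \ \textit{Keywords:} importance sampling, cross-entropy, weight degeneracy, high dimension.
\end{abstract}

\section{Introduction}

Let $f$ be the standard Gaussian density on $\R^d$, and let $A \subset \R^d$ be a measurable set with indicator function $\xi_A$. Importance sampling (IS) with auxiliary density $g$ estimates $p_f(A) = \int \xi_A f$ by
\begin{equation} \label{eq:IS}
\hat p_f(A) = \frac{1}{n_p} \sum_{i=1}^{n_p} \ell(Y_i) \xi_A(Y_i), \quad \text{where } \ell = f/g \text{ and } Y_1, Y_2, \ldots \text{ are i.i.d.} \sim g.
\end{equation}
Throughout, limits are taken as $d \to \infty$, all objects other than constants may depend on $d$, and $u \gg v$ stands for $u/v \to \infty$. In this regime IS often requires exponentially many samples. With fewer, a single weight $\ell(Y_i)$ may dominate all the others, which is known as weight degeneracy~\cite{AB, BBL}.

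Adaptive schemes such as the cross-entropy (CE) method first learn $g$ from samples of size $n_g$, and only then compute~\eqref{eq:IS}. Beh, Shadmi and Simatos~\cite{BSS} showed that if $\inf_d p_f(A) > 0$, then a polynomial $n_g$ is enough: the estimator is consistent and its weights do not degenerate, however slowly $n_p$ grows. The purpose of this paper is to prove their theorem by a shorter and more elementary route.

Section~\ref{sec:main} states the results, relates them to earlier work and outlines the argument. Section~\ref{sec:prelim} contains the tools. Projection methods, which are easier, are treated in Section~\ref{sec:proj}. The main theorem, on CE, is proved in Section~\ref{sec:CE}, which does not use Section~\ref{sec:proj}.

\section{Main results} \label{sec:main}

We use the performance criterion of~\cite[Definition 2.1]{BSS}. Statement numbers for that paper refer to its arXiv version.

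\begin{defn}
A possibly random density $g$ is \emph{efficient in high dimension for $A$} if, whenever $n_p \to \infty$, both
\begin{equation} \label{eq:eff}
\E \left( \frac{\max_{i \leq n_p} \ell(Y_i)}{\sum_{i \leq n_p} \ell(Y_i)} \,\Big|\, g \right) \quad \text{and} \quad \E \left( \left\lvert \frac{\hat p_f(A)}{p_f(A)} - 1 \right\rvert \,\Big|\, g \right)
\end{equation}
tend to $0$ in probability.
\end{defn}

\subsection{Minimal notation}

Under $\E_g$ the variable $X$ has density $g$, and $p_g(B) = \E_g \xi_B(X)$. The Gaussian density with mean $\mu$ and positive definite covariance $\Sigma$ is written $N(\mu, \Sigma)$. If $p_f(B) > 0$, the conditional density $f|_B = f \xi_B / p_f(B)$ has mean $\mu_B$ and covariance $\Sigma_B$, and we set $g_B = N(\mu_B, \Sigma_B)$. The matrix $\Sigma_B$ is positive definite because $f|_B$ gives no mass to hyperplanes. Finally, $\norm{\cdot}$ is the Euclidean norm (the Frobenius norm for matrices) and $\lambda_{\min}$ is the smallest eigenvalue.

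\subsection{High-dimensional efficiency of CE densities}

The CE method applies to $A = \{\varphi \geq q\}$ with $\varphi : \R^d \to \R$ measurable, and has a parameter $\rho \in (0,1)$. Two versions are studied in~\cite{BSS}.

\begin{algo}[Deterministic CE]
Set $g_0 = f$. Given $g_t$, let $q_t$ be the $(1-\rho)$-quantile of $\varphi(X)$ under $g_t$, and set $A_t = \{\varphi > q_t\}$ and $g_{t+1} = g_{A_t}$.
\end{algo}

\begin{algo}[Stochastic CE] \label{alg:CE}
Set $\hat g_0 = f$. Given $g = \hat g_t$, and with $\ell = f/g$:
\begin{itemize}
\item[(a)] Draw $Y'_1, \ldots, Y'_m$ i.i.d.\ $\sim g$. Let $\hat q$ be the $\lfloor (1-\rho) m \rfloor$-th smallest of the $\varphi(Y'_i)$, and $\hat A = \{\varphi > \hat q\}$.
\item[(b)] Draw a new, independent sample $Y_1, \ldots, Y_{n_g}$ i.i.d.\ $\sim g$. With $W_i = \ell(Y_i) \xi_{\hat A}(Y_i) / n_g$, compute
\[ \hat p = \sum_i W_i, \qquad \hat \mu = \frac{1}{\hat p} \sum_i W_i Y_i, \qquad \hat \Sigma = \frac{1}{\hat p} \sum_i W_i Y_i Y_i^\top - \hat \mu \hat \mu^\top. \]
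\item[(c)] Set $\hat g_{t+1} = N(\hat \mu, \hat \Sigma)$.
\end{itemize}
\end{algo}

We take $\hat q = -\infty$ if $\lfloor (1-\rho) m \rfloor = 0$. The algorithm \emph{fails} if $\hat p = 0$ or $\hat \Sigma$ is singular. We will see that failure has vanishing probability, so the output in that case is irrelevant. The function $\varphi$ \emph{has no atom} if all its level sets $\{\varphi = x\}$ are Lebesgue-null.

The following is~\cite[Theorem 2.2]{BSS}, except that only the existence of $\kappa_t$ is asserted there.

\begin{thm} \label{thm:CE}
Suppose that $\inf_d p_f(A) > 0$, that $\rho_0 := \inf_d \rho > 0$, and that $\varphi$ has no atom in any dimension. Fix $t \geq 0$. Then $g_t$ is efficient in high dimension for $A$. So is $\hat g_t$, provided that $m \to \infty$ and
\[ n_g \gg d^{\kappa_t}, \quad \text{where } \kappa_t = \exp \big( (4/\rho_0)^t \big). \]
\end{thm}

\noindent \textit{Discussion on the exponent.} The value of $\kappa_t$ is large because it holds for all $\varphi$ at once. If the smallest eigenvalues of the covariances of $\hat g_0, \ldots, \hat g_{t-1}$ are at least a constant $\lambda \in (0,1]$ with probability tending to one, the proof only needs $n_g \gg d^{4/\lambda}$. This exponent is never larger than the value $8 \max(1, 1/\lambda - 1)$ given in~\cite[Section 2.2]{BSS}. We do not claim that it is sharp.

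\subsection{High-dimensional efficiency of projection methods}

In the second scheme of~\cite{BSS}, an i.i.d.\ sample $Y_{A,1}, \ldots, Y_{A,n_g}$ from $f|_A$ is available. Let $\hat \mu_A$ and $\hat \Sigma_A$ be its empirical mean and covariance (normalized by $n_g$), and $\hat g_A = N(\hat \mu_A, \hat \Sigma_A)$. Given an orthonormal family $d_1, \ldots, d_r$, possibly random, define
\[ \Pi(\Sigma) = I + \sum_{k=1}^r (d_k^\top \Sigma d_k - 1) d_k d_k^\top, \qquad g_\proj = N(\mu_A, \Pi(\Sigma_A)), \qquad \hat g_\proj = N(\hat \mu_A, \Pi(\hat \Sigma_A)). \]

\begin{thm} \label{thm:proj}
Suppose that $\inf_d p_f(A) > 0$ and let $1 \leq r \leq d$. The following densities are efficient in high dimension for $A$:
\begin{itemize}
\item $g_A$ and $g_\proj$;
\item $\hat g_A$, if $n_g \gg d^2$;
\item $\hat g_\proj$, if $n_g \gg d$ and $(d_1, \ldots, d_r)$ is independent of the sample.
\end{itemize}
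\end{thm}

This contains~\cite[Theorem 2.5 and Corollary 2.6]{BSS}, where the last item requires $n_g \gg rd$. The last two items differ even for $r = d$, since $\Pi$ retains only the diagonal of a matrix in the basis $(d_k)$.

\subsection{Literature overview}

\subsubsection{Sample size for importance sampling}

Chatterjee and Diaconis~\cite{CD} bounded the $L_1$ error of IS in terms of the Kullback--Leibler divergence $D(f \| g)$ and the tail of $\log \ell$. They also showed that a small $L_1$ error rules out weight degeneracy. Both theorems are inputs to~\cite{BSS}. Beh, Flayac, Morio and Simatos~\cite{BFMS} recently characterized the consistency of~\eqref{eq:IS} and deduced that a bounded $D(f|_A \| g)$ suffices. This shortens the treatment of the final estimator, but does not give the polynomial rate needed in the learning step.

\subsubsection{The cross-entropy method}

We refer to~\cite{RK} for the method, to~\cite{HdM} for convergence in fixed dimension, and to~\cite{EMS, UPMS} for projection variants. After~\cite{BSS}, the work closest to ours is by Beh, Morio and Simatos~\cite{BMS}. They study one IS estimation of $\Sigma_A$, when $A$ depends on boundedly many directions and the auxiliary covariance is a bounded-rank perturbation of $I$. They show that the error in operator norm is governed by the largest weight, and relate that weight to $\lambda_{\min}$. The same two quantities appear in Lemmas~\ref{lem:max} and~\ref{lem:error} below. We know of no earlier proof of Theorem~\ref{thm:CE} other than the original one.

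\subsection{Proof overview}

Everything is expressed through $H(g) = D(g \| f)$, and the proof rests on three facts.
\begin{enumerate}
\item An exact CE step satisfies $H(g_{t+1}) \leq (H(g_t) + 1)/\rho$ (Lemma~\ref{lem:entropy}).
\item A bound on $H(g)$ makes the largest of $n$ weights, divided by $n$, polynomially small in $n$, uniformly in $d$ (Lemma~\ref{lem:max}).
\item The largest weight bounds the IS error of any square-integrable vector-valued function (Lemma~\ref{lem:error}).
\end{enumerate}
The last two facts give both limits in~\eqref{eq:eff}. Applied to one vector-valued function, they also control $\hat p$, $\hat \mu$ and $\hat \Sigma$ together, so that the recursion survives the estimation errors.

We keep from~\cite{BSS} the plan of an induction on $t$ in which each estimate is compared with the exact moments of $f|_{\hat A}$, and the efficiency criterion of Proposition~\ref{prop:criterion}. There, this plan takes more than twenty intermediate statements (Sections 3 and 6) in addition to the two theorems of~\cite{CD}. The first fact removes the study of the conditioned auxiliary densities $g|_B$, and with it the estimates on products and inverses of covariance matrices. The other two remove the results of~\cite{CD}, the bounds on $D(f \| g)$ and $D(f|_A \| g)$, and the tail estimates for log-likelihoods. No random matrix theory is needed for Theorem~\ref{thm:proj}. The individual tools are classical, and are credited where they appear.

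\section{Preliminary results} \label{sec:prelim}

\subsection{Further notation}

Recall that $D(g \| h) = \int g \log(g/h) \geq 0$ for densities $g$ and $h$. For $g = N(\mu, \Sigma)$, put
\[ H(g) = D(g \| f) = \tfrac12 \left( \norm{\mu}^2 + \tr \Sigma - d - \log \det \Sigma \right). \]
We set $H = \infty$ for a singular covariance or the output of a failed algorithm. Let $\psi(v) = v - 1 - \log v \geq 0$. In any orthonormal basis, $\det \Sigma$ is at most the product of the diagonal entries of $\Sigma$ (Hadamard's inequality). Hence every orthonormal family $(u_k)$ satisfies
\begin{equation} \label{eq:diag}
\norm{\mu}^2 + \sum_k \psi(u_k^\top \Sigma u_k) \leq 2 H(g),
\end{equation}
with equality for an eigenbasis of $\Sigma$. As $\psi(v) \geq -1 - \log v$, it follows that
\begin{equation} \label{eq:lambda}
H(g) \leq K \quad \Longrightarrow \quad \norm{\mu}^2 \leq 2K \ \text{ and } \ \lambda_{\min}(\Sigma) \geq \lambda(K) := e^{-1-2K}.
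\end{equation}

\subsection{Results on the function $H$}

The first inequality below comes from the Pythagorean identity for $D$~\cite{Csiszar} and is also used in~\cite{BSS}. The second is a standard inequality of Fano type, see for instance~\cite{GMS}.

\begin{lemma} \label{lem:entropy}
If $g$ is Gaussian and $p_g(B) > 0$, then
\[ H(g_B) \leq - \log p_f(B) \leq \frac{H(g) + 1}{p_g(B)}. \]
\end{lemma}

\begin{proof}
The function $\log(g_B/f)$ is a polynomial of degree at most two, so it has the same mean under $f|_B$ as under $g_B$, namely $H(g_B)$. Thus
\[ 0 \leq D(f|_B \| g_B) = D(f|_B \| f) - H(g_B) = - \log p_f(B) - H(g_B). \]
Next, the density $h = (f + f|_B)/2$ satisfies $\log(f/h) \leq \log 2 + \xi_B \log p_f(B)$. Thus
\[ 0 \leq D(g \| h) \leq H(g) + \log 2 + p_g(B) \log p_f(B). \qedhere \]
\end{proof}

\begin{lemma} \label{lem:stable}
For each $K \geq 0$ there is $\delta(K) \in (0,1)$, independent of $d$, with the following property. If $H(N(\mu, \Sigma)) \leq K$, $\Sigma'$ is symmetric and $\norm{\mu' - \mu} + \norm{\Sigma' - \Sigma} \leq \delta(K)$, then $\Sigma'$ is positive definite and $H(N(\mu', \Sigma')) \leq K + 1$.
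\end{lemma}

\begin{proof}
Take $\delta = \delta(K) \leq \lambda(K)/2$. Let $(u_k)$ be an orthonormal eigenbasis of $\Sigma'$, with eigenvalues $v'_k$, and let $v_k = u_k^\top \Sigma u_k$. Then $\sum_k (v'_k - v_k)^2 \leq \norm{\Sigma' - \Sigma}^2$, so by~\eqref{eq:lambda} all the $v_k$ and $v'_k$ lie in $[\lambda(K)/2, \infty)$. On this interval $\sqrt \psi$ is Lipschitz, with a constant $L = L(K) \geq 1$, because $(\psi')^2/\psi$ has finite limits at $1$ and at $\infty$. The triangle inequality in $\R^{2d}$ and~\eqref{eq:diag} give
\[ \Big( \norm{\mu'}^2 + \sum_k \psi(v'_k) \Big)^{1/2} \leq \Big( \norm{\mu}^2 + \sum_k \psi(v_k) \Big)^{1/2} + L \delta \leq \sqrt{2K} + L \delta. \]
The left side equals $\sqrt{2 H(N(\mu', \Sigma'))}$, and the right side is at most $\sqrt{2K+2}$ for $\delta$ small enough.
\end{proof}

\subsection{The largest weight and the sampling error}

In this subsection $g = N(\mu, \Sigma)$ is fixed, $\ell = f/g$, the variables $Y_1, \ldots, Y_n$ are i.i.d.\ $\sim g$, and
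\[ M_n = \frac1n \max_{i \leq n} \ell(Y_i). \]
Like~\cite[Lemma 3.13]{BSS}, the next proof bounds a moment of $\ell$ of order larger than one. We choose the order so that the bound involves $H(g)$ alone.

\begin{lemma} \label{lem:max}
If $0 < \lambda \leq \min(1, \lambda_{\min}(\Sigma))$, then $\E M_n \leq e^{H(g)} n^{-\lambda/2}$.
\end{lemma}

\begin{proof}
Let $s = 2/(2 - \lambda) > 1$. Bounding the maximum of the $\ell(Y_i)^s$ by their sum gives $\E M_n \leq n^{1/s - 1} (\E_g \ell(X)^s)^{1/s}$, and $1/s - 1 = -\lambda/2$. So it suffices to show that $\log \E_g \ell(X)^s \leq s H(g)$.

As $f$ is rotation invariant, we may take $\Sigma$ diagonal. Both sides are then sums over the coordinates, so we may assume that $d = 1$ and $g = N(a, v)$ with $v \geq \lambda$. Put $w = 1 + s(v-1)$. By the choice of $s$, we have $w \geq 1 + s(\lambda - 1) = s - 1 > 0$. Completing the square in $\int f^s g^{1-s}$ gives
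\[ 2 \log \E_g \ell(X)^s = \frac{s(s-1)}{w} a^2 + s \log v - \log w. \]
The first term is at most $s a^2$. Moreover,
\[ \frac{\mathrm{d}}{\mathrm{d} v} \big( s \psi(v) - s \log v + \log w \big) = s \Big( 1 - \frac{s-1}{w} \Big) \frac{v-1}{v}, \]
so the function being differentiated attains its minimum over $[\lambda, \infty)$ at $v = 1$, where it vanishes. Hence $2 \log \E_g \ell(X)^s \leq s (a^2 + \psi(v)) = 2 s H(g)$.
\end{proof}

The next proof is the usual symmetrization argument~\cite[Chapter 6]{LT}, followed by the extraction of a maximum as in~\cite{Rudelson}.

\begin{lemma} \label{lem:error}
If $\phi$ maps $\R^d$ to a Euclidean space and $\E_f \norm{\phi(X)}^2 < \infty$, then
\[ \E \Big\lVert \frac1n \sum_{i=1}^n \ell(Y_i) \phi(Y_i) - \E_f \phi(X) \Big\rVert \leq 2 \big( \E M_n \cdot \E_f \norm{\phi(X)}^2 \big)^{1/2}. \]
\end{lemma}

\begin{proof}
Let $Z_i = \ell(Y_i) \phi(Y_i)/n$, let $(Z'_i)$ be an independent copy of $(Z_i)$, and let $(\varepsilon_i)$ be independent uniform signs. By Jensen's inequality and the symmetry of $Z_i - Z'_i$, the left side is at most
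\[ \E \Big\lVert \sum_i \varepsilon_i (Z_i - Z'_i) \Big\rVert \leq 2 \, \E \Big\lVert \sum_i \varepsilon_i Z_i \Big\rVert \leq 2 \, \E \Big[ \Big( \sum_i \norm{Z_i}^2 \Big)^{1/2} \Big], \]
where the last step bounds the first moment over the signs by the second. Now
\[ \sum_i \norm{Z_i}^2 \leq M_n \cdot \frac1n \sum_i \ell(Y_i) \norm{\phi(Y_i)}^2, \]
and the last average has mean $\E_f \norm{\phi(X)}^2$. The Cauchy--Schwarz inequality concludes.
\end{proof}

\subsection{A sufficient condition for high-dimensional efficiency}

We recover the criterion of~\cite[Proposition 3.14]{BSS}.

\begin{prop} \label{prop:criterion}
Let $g$ be a possibly random Gaussian density. If $\inf_d p_f(A) > 0$ and $\P(H(g) \leq K) \to 1$ for some constant $K$, then $g$ is efficient in high dimension for $A$.
\end{prop}

\begin{proof}
Let $n = n_p \to \infty$ and work conditionally on $g$, on the event $H(g) \leq K$. By~\eqref{eq:lambda} and Lemma~\ref{lem:max}, $\E M_n \leq \eta := e^K n^{-\lambda(K)/2}$, and $\eta \to 0$. By Lemma~\ref{lem:error} with $\phi = \xi_A / p_f(A)$, the second quantity in~\eqref{eq:eff} is at most $2 \sqrt{\eta / p_f(A)}$.

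The first quantity is the mean of $R = M_n/S \in [0,1]$, where $S = \frac1n \sum_i \ell(Y_i)$. We have $R = M_n + R(1-S) \leq M_n + \lvert 1 - S \rvert$. By Lemma~\ref{lem:error} with $\phi = 1$, this mean is at most $\eta + 2 \sqrt \eta$.
\end{proof}

\subsection{Quantiles}

\begin{lemma} \label{lem:quantile}
Let $g$ be Gaussian and let $\varphi$ have no atom. If $q'$ is the $(1-\rho)$-quantile of $\varphi(X)$ under $g$, then $p_g(\{\varphi > q'\}) = \rho$. The set $\hat A$ of Algorithm~\ref{alg:CE}(a) satisfies $\P(p_g(\hat A) < \rho/2) \leq 1/(\rho^2 m)$.
\end{lemma}

\begin{proof}
The distribution function $F$ of $\varphi(X)$ under $g$ is continuous. This gives the first claim and shows that the $F(\varphi(Y'_i))$ are i.i.d.\ uniform on $[0,1]$. Let $k = \lfloor (1-\rho) m \rfloor$; the case $k = 0$ is trivial. Otherwise $1 - p_g(\hat A) = F(\hat q)$ is their $k$-th order statistic, whose law is $\mathrm{Beta}(k, m+1-k)$. Its mean is $k/(m+1) \leq 1 - \rho$ and its variance is at most $1/(4m)$, so Chebyshev's inequality gives the second claim.
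\end{proof}

\section{Proof of Theorem~\ref{thm:proj}} \label{sec:proj}

\subsection{High-dimensional efficiency of $g_A$ and $g_\proj$}

Let $K = - \log \inf_d p_f(A)$. The eigenvalues of $\Pi(\Sigma_A)$ are the $d_k^\top \Sigma_A d_k$, together with $d - r$ ones. So~\eqref{eq:diag} and Lemma~\ref{lem:entropy} give $H(g_\proj) \leq H(g_A) \leq K$, and Proposition~\ref{prop:criterion} applies.

\subsection{High-dimensional efficiency of $\hat g_A$ and $\hat g_\proj$}

Write $\hat \Sigma_A - \Sigma_A = \Delta - b b^\top$, where
\[ b = \hat \mu_A - \mu_A, \qquad \Delta = \frac{1}{n_g} \sum_i (Y_{A,i} - \mu_A)(Y_{A,i} - \mu_A)^\top - \Sigma_A. \]
Both $b$ and $\Delta$ are averages of centered i.i.d.\ terms. Since $f|_A \leq e^K f$ and $\norm{\mu_A}^2 \leq 2K$, the second and fourth Gaussian moments give, for a constant $C = C(K)$ and every fixed unit vector $u$,
\[ \E \norm{b}^2 \leq \frac{Cd}{n_g}, \qquad \E \norm{\Delta}^2 \leq \frac{Cd^2}{n_g}, \qquad \E (u^\top \Delta u)^2 \leq \frac{C}{n_g}. \]
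If $n_g \gg d^2$, then $\norm{b}$ and $\norm{\hat \Sigma_A - \Sigma_A} \leq \norm{\Delta} + \norm{b}^2$ tend to $0$ in probability. If $n_g \gg d$ and $(d_k)$ is independent of the sample, then $\E \sum_k (d_k^\top \Delta d_k)^2 \leq Cr/n_g \to 0$, so that $\norm{b}$ and
\[ \norm{\Pi(\hat \Sigma_A) - \Pi(\Sigma_A)} \leq \Big( \sum_k (d_k^\top \Delta d_k)^2 \Big)^{1/2} + \norm{b}^2 \]
tend to $0$ in probability. By Lemma~\ref{lem:stable}, $\P(H(\hat g_A) \leq K+1) \to 1$ in the first case and $\P(H(\hat g_\proj) \leq K+1) \to 1$ in the second. Proposition~\ref{prop:criterion} concludes. \qed

\section{Proof of Theorem~\ref{thm:CE}} \label{sec:CE}

\subsection{High-dimensional efficiency of $g_t$}

Lemma~\ref{lem:quantile} gives $p_{g_t}(A_t) = \rho$, so by Lemma~\ref{lem:entropy},
\[ H(g_0) = 0, \qquad H(g_{t+1}) \leq \frac{H(g_t) + 1}{\rho_0}. \]
For each $t$, the sequence $H(g_t)$ is therefore bounded in $d$, and Proposition~\ref{prop:criterion} applies.

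\subsection{High-dimensional efficiency of $\hat g_t$}

Up to constants, the same recursion holds with high probability for the stochastic algorithm.

\begin{lemma} \label{lem:step}
Let $g = N(\mu, \Sigma)$ be deterministic with $H(g) \leq K$, let $0 < \lambda \leq \min(1, \lambda_{\min}(\Sigma))$, and put $K' = 2(K+1)/\rho_0$. The output $g^+$ of one iteration of Algorithm~\ref{alg:CE} started from $g$ satisfies
\[ \P \big( H(g^+) > K' + 1 \big) \leq \frac{1}{\rho_0^2 m} + C d \, n_g^{-\lambda/4}, \]
where $C$ depends only on $K$ and $\rho_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quantile}, at the cost of the first term we may condition on step (a) and assume that it produced a set $\hat A = B$ with $p_g(B) \geq \rho_0/2$. Lemma~\ref{lem:entropy} then gives $H(g_B) \leq K'$ and $p := p_f(B) \geq e^{-K'}$. Consider
\[ \phi(x) = \xi_B(x) \big( 1, \ x - \mu_B, \ (x - \mu_B)(x - \mu_B)^\top - \Sigma_B \big) \in \R^{1 + d + d^2}, \]
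whose mean under $f$ is $(p, 0, 0)$. Subtracting $\Sigma_B$ centers the last component under $f|_B$, which can only lower its second moment. As $\norm{\mu_B}^2 \leq 2K'$ and $\E_f \norm{X}^4 \leq 3d^2$, we get
\[ \E_f \norm{\phi(X)}^2 \leq \E_f \big( 1 + \norm{X - \mu_B}^2 + \norm{X - \mu_B}^4 \big) \leq C' d^2, \]
with $C'$ depending only on $K'$. Let $\delta = \delta(K')$ be as in Lemma~\ref{lem:stable}. By Lemmas~\ref{lem:max} and~\ref{lem:error} and Markov's inequality, the error
\[ V = \frac{1}{n_g} \sum_i \ell(Y_i) \phi(Y_i) - (p, 0, 0) \]
satisfies
\[ \P \big( \norm{V} > p \delta/6 \big) \leq \frac{12 \, e^{K'}}{\delta} \big( e^K n_g^{-\lambda/2} \, C' d^2 \big)^{1/2} = C d \, n_g^{-\lambda/4}. \]

Suppose now that $\norm{V} \leq p \delta/6$. The first component of $V$ is $\hat p - p$, so $\hat p \geq p/2$. With $b = \hat \mu - \mu_B$, the other two components are $\hat p \, b$ and $\hat p \, (\hat \Sigma - \Sigma_B + b b^\top)$. Hence $\norm{b} \leq \delta/3$ and $\norm{\hat \Sigma - \Sigma_B} \leq \delta/3 + \norm{b}^2 \leq 2\delta/3$. By Lemma~\ref{lem:stable}, the iteration does not fail and $H(g^+) \leq K' + 1$.
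\end{proof}

To finish the proof of Theorem~\ref{thm:CE}, let $K_j = (4/\rho_0)^j - 1$, so that $H(\hat g_0) = K_0 = 0$ and $2(K_j + 1)/\rho_0 + 1 \leq K_{j+1}$. On the event $H(\hat g_j) \leq K_j$, apply Lemma~\ref{lem:step} conditionally on $\hat g_j$, with $\lambda = \lambda(K_j)$ as allowed by~\eqref{eq:lambda}. This gives
\[ \P \big( H(\hat g_{j+1}) > K_{j+1} \big) \leq \P \big( H(\hat g_j) > K_j \big) + \frac{1}{\rho_0^2 m} + C_j d \, n_g^{-\lambda(K_j)/4}, \]
with $C_j$ independent of $d$. For $j < t$ we have
\[ 4/\lambda(K_j) = 4 \exp \big( 2 (4/\rho_0)^j - 1 \big) \leq \exp \big( (4/\rho_0)^{j+1} \big) \leq \kappa_t, \]
so the last two terms tend to $0$ when $m \to \infty$ and $n_g \gg d^{\kappa_t}$. Summing over $j < t$ shows that $\P(H(\hat g_t) \leq K_t) \to 1$, and Proposition~\ref{prop:criterion} shows that $\hat g_t$ is efficient in high dimension for $A$. \qed

\end{document}
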